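\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bb}{\mathsf B}
\newcommand{\Sg}{\mathsf S}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global well-posedness of the viscous surface wave equations without surface tension at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
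\maketitle

\begin{abstract}
We study a horizontally infinite layer of viscous incompressible fluid under gravity, with a free surface and no surface tension, in any dimension $d\ge2$. Over a flat bottom we prove global well-posedness and asymptotic stability for data that are small in the scaling critical space $B^{d/p-1}_{p,1}\times B^{1+(d-1)/p}_{p,1}$, $d-1<p<2d$, $p\ge2$. No low frequency assumption and no compatibility condition on the stress or on time derivatives is needed. Higher horizontal derivatives, of any initial size, stay bounded for all time. A slightly uneven bottom is allowed under a low frequency condition. The regularity is sharp: there are smooth data, arbitrarily small in $H^{d/2-1}\times H^{(d+1)/2}$, for which no finite energy solution has a graph as its free surface on a given time interval.
\end{abstract}

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

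Let $d\ge2$, $n=d-1$ and $y=(y',y_d)\in\R^n\times\R$. The fluid occupies
\[
\Omega(t)=\{y:\ \beta(y')<y_d<1+h(t,y')\},
\]
where the bottom $\beta$ is given and the free surface $\Gamma(t)=\{y_d=1+h\}$ is unknown. We choose units in which the viscosity and the depth at infinity equal one, and $g>0$ denotes gravity. Let $u$ be the velocity and $\pi$ the deviation from the hydrostatic pressure. With $\D u=\nabla u+\nabla u^T$, $\St(u,\pi)=\D u-\pi I$ and $\mathcal N=(-\nabla h,1)$, the equations are
\begin{equation}\label{NS}
\begin{cases}
\p_tu+u\cdot\nabla u-\dv\St(u,\pi)=0,\quad \dv u=0&\text{in }\Omega(t),\\
\St(u,\pi)\mathcal N=-gh\,\mathcal N,\quad \p_th=u\cdot\mathcal N&\text{on }\Gamma(t),\\
u=0&\text{on }\{y_d=\beta\},\\
(u,h)|_{t=0}=(u_0,h_0).
\end{cases}
\end{equation}
At small scales gravity and the bottom are negligible, and the system is invariant under $(u,h)\mapsto(\mu u(\mu^2t,\mu y),\mu^{-1}h(\mu^2t,\mu y'))$. The critical Sobolev space for $(u_0,h_0)$ is therefore $H^{d/2-1}\times H^{(d+1)/2}$.

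\subsection{Known results}

Beale \cite{Be1} solved \eqref{NS} locally in time, and solved the problem with surface tension globally \cite{Be2}. Local results at lower regularity are in \cite{Ab1,RXZ,GL}. Without surface tension, global existence was first studied by Sylvester \cite{Sy} and Tani--Tanaka \cite{TT}. Guo and Tice \cite{GT} proved global well-posedness and decay for $d=3$, $\beta=0$ and data small in $H^{20}\times H^{20+1/2}$. They assume higher order compatibility conditions and a low frequency bound in $\dot H^{-\lambda}$, $\lambda>0$.

Two later papers each removed one of these assumptions. Gui \cite{Gui} worked in Lagrangian coordinates, with $d=3$, and dispensed with the nonlinear compatibility conditions. He keeps the low frequency bound, and his smallness condition involves at least three horizontal derivatives of $\nabla u_0$. His bound on the top order energy grows linearly in time. Wang \cite{W} removed the low frequency bound for $d=2,3$ and $\beta=0$. He needs data small in $H^{4N}\times H^{4N+1/2}$, $N\ge5$, with $2N$ compatibility conditions, and his bound on $\|h\|_{H^{4N+1/2}}^2$ grows like $t^{1+\vartheta}$, $\vartheta>0$. To our knowledge these are the strongest global results for \eqref{NS}.

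Critical regularity has been reached in the different setting of infinite depth and no gravity, by Danchin--Hieber--Mucha--Tolksdorf \cite{DHMT}, Ogawa--Shimizu \cite{OS} and Shibata--Watanabe \cite{SW}. The last paper covers $d-1<p<2d$. Saito \cite{Sa} treats the layer without gravity, where solutions decay exponentially. In all these works $\nabla u\in L^1(\R_+;L^\infty)$, so the problem can be solved globally in Lagrangian coordinates. For large data the surface may intersect itself in finite time \cite{CS}.

\subsection{Our goal and ideas}

We want to remove both assumptions at once and to lower the regularity as far as possible. There are two difficulties. Long surface waves decay only like solutions of the heat equation, so $\nabla u$ is in general not in $L^1(\R_+;L^\infty)$. Short waves of frequency $\zeta$ are not smoothed at all, and are damped only at the rate $g/(2|\zeta|)$.

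For the long waves, we subtract from $u$, in the physical domain, the classical lubrication flow $U$ driven by the low frequencies of $h$. It contains the whole non-integrable part of $\nabla u$, and its shear almost vanishes on the free surface. The remainder is integrable in time in the critical norm. This step is related to Wang's use \cite{W} of Alinhac's good unknown and of the faster decay of $\nabla u$ on the surface.

For the short waves, the damping loses one derivative. The Stokes system gains exactly one derivative from the normal stress to the boundary velocity. Estimates that are $L^1$ in time therefore close with no loss and no growth. Here we split off the stationary Stokes flow, much as one introduces the effective velocity for compressible fluids \cite{Ha}. As in \cite{DHMT,OS,SW}, the local theory rests on $L^1$ maximal regularity in the spirit of Da Prato--Grisvard \cite{DG} and on the Lagrangian method of Danchin--Mucha \cite{DM}. We derive the version needed for the layer from the $L^p$ theory of Abels \cite{Ab2}.

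\subsection{Plan of the paper}

Section \ref{s2} transforms the system and introduces the good unknowns. Section \ref{s3} states the results, and Section \ref{s4} collects tools. Sections \ref{s5} and \ref{s6} contain the linear estimates for the velocity and for the surface. They are combined in Section \ref{s7}, and Section \ref{s8} completes the existence proofs. The nonexistence theorem is proved in the Appendix.

\subsection{Notations}

Let $\Omega=\R^n\times(0,1)$, $\Sigma=\{x_d=1\}$ and $\Sigma_b=\{x_d=0\}$. A prime marks horizontal components or derivatives. Throughout,
\[
p\ge2,\quad d-1<p<2d,\qquad s=\frac dp-1,\qquad \kappa=\frac np=s+1-\frac1p,\qquad\gamma=\frac g3 .
\]
Thus $-\frac12<s<\frac1p$ and $0<\kappa<1$. We write $B^\sigma$ for $B^\sigma_{p,1}$ on $\R^d$ or on a subdomain (with the restriction norm), and $\Bb^\sigma=B^\sigma_{p,1}(\R^n)$. We abbreviate $L^m(0,T;E)$ to $L^mE$, and the $L^m$ norm in space to $\|\cdot\|_m$. Implicit constants never depend on $T$.

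In every dimension, $\chi$ is a smooth radial function equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. We set $S_j=\chi(2^{-j}D)$, $P_0=S_0$ and $P_j=S_j-S_{j-1}$ for $j\ge1$. A function on $\R^n$ is \emph{band-limited} if its spectrum lies in a fixed ball.

\section{Formulation in fixed coordinates}\label{s2}

\subsection{Linearized form of the system}

Let $\Theta=\id+\xi(t)$ map $\Omega$ onto $\Omega(t)$ and $\Sigma$ onto $\Gamma(t)$. Put $A=(\nabla\Theta)^{-T}$, $J=\det\nabla\Theta$ and $\nabla_A=A\nabla$, and define $\dv_A,\D_A,\St_A$ accordingly. Set
\[
f_\xi(v,q)=\dv_A\St_A(v,q)-\dv\St(v,q),\quad R_\xi v=(I-JA^T)v,\quad K_\xi v=(\D v-A^{-1}\D_Av\,A)e_d|_\Sigma .
\]
For any $(u,\pi)$ and $(v,q)=(u,\pi)\circ\Theta$, the chain rule and the Piola identity give
\begin{equation}\label{chain}
\begin{aligned}
(\p_tu-\dv\St(u,\pi))\circ\Theta&=\p_tv-\dv\St(v,q)-f_\xi(v,q)-\p_t\xi\cdot\nabla_Av,\\
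J(\dv u)\circ\Theta&=\dv(v-R_\xi v),\\
A^{-1}(\St(u,\pi)\circ\Theta)Ae_d&=\St(v,q)e_d-K_\xi v\quad\text{on }\Sigma .
\end{aligned}
\end{equation}
The vector $Ae_d$ is normal to $\Gamma(t)$. We use two choices of $\Theta$. The \emph{flattening map} is
\[
\Phi=\id+(\E h+\E_b\beta)e_d,\qquad \E_bf=\sum_{j\ge0}\chi(2^{j+3}x_d)P_jf(x'),\qquad \E f=(\E_bf)(x',x_d-1).
\]
The \emph{Lagrangian map} is the flow of $u$ starting from $\Phi(0)=\id+\xi_0$. For it, \eqref{NS} becomes
\begin{equation}\label{Lag}
\begin{cases}
\p_tv-\dv\St(v,q)=f_\xi(v,q),\quad\dv v=\dv R_\xi v,\quad \xi=\xi_0+\int_0^tv\,dt',\\
\St(v,q)e_d|_\Sigma=K_\xi v-g\xi_de_d,\quad v|_{\Sigma_b}=0,\quad v(0)=v_0:=u_0\circ\Phi(0).
\end{cases}
\end{equation}

\subsection{The good unknowns}

Write $h=\ell+r$ with $\ell=P_0h$, and let $z=y_d$. Define $U=U_1+U_2$ and $\Pi$ by
\begin{gather*}
U_1=g\Big(\big(\tfrac{z^2}2-z\big)\nabla\ell,\ \big(\tfrac{z^2}2-\tfrac{z^3}6\big)\Delta\ell\Big),\qquad
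U_2=\tfrac g2\Big(-z\nabla(\ell^2),\ \tfrac{z^2}2\Delta(\ell^2)\Big),\\
\Pi=g\ell+g\big(\tfrac12+z-\tfrac{z^2}2\big)\Delta\ell .
\end{gather*}
Both $U_1$ and $U_2$ are divergence free and vanish at $z=0$. Moreover
\begin{equation}\label{shear}
U'=\tfrac g2\big((z-1-\ell)^2-(1+\ell)^2\big)\nabla\ell,\qquad\text{so}\qquad \p_zU'|_{z=1+h}=g\,r\nabla\ell .
\end{equation}
Put $\T_1=\St(U_1,\Pi)|_{z=1}+ghI$ and $\T=\St(U,\Pi)|_{z=1+h}+ghI$. Direct computation gives
\begin{equation}\label{res}
\begin{aligned}
F_1&:=\p_tU_1-\dv\St(U_1,\Pi)=(\p_t-\Delta')U_1+g\big(\tfrac12+z-\tfrac{z^2}2\big)(\nabla\Delta\ell,0),\\
F&:=\p_tU-\dv\St(U,\Pi)=F_1+(\p_t-\Delta)U_2,\qquad \T_1e_d=(\gamma\nabla\Delta\ell,\ gr).
\end{aligned}
\end{equation}
The good unknowns are
\[
w=\widetilde w+W,\qquad\widetilde w=(u-U)\circ\Phi,\qquad W=U(t,x',\E_b\beta(x)),\qquad \varpi=(\pi-\Pi)\circ\Phi .
\]
The term $W$ is supported in $|x_d|\le\frac14$, makes $w$ vanish on $\Sigma_b$, and is absent if $\beta=0$. By \eqref{chain}, with $\xi=\Phi-\id$,
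\begin{equation}\label{weq}
\p_tw-\dv\St(w,\varpi)=f-F_1,\qquad\dv w=\dv R,\qquad\St(w,\varpi)e_d|_\Sigma=K-\T_1e_d,
\end{equation}
where
\begin{equation}\label{fRK}
\begin{aligned}
f&=f_\xi(\widetilde w,\varpi)+\p_t\xi\cdot\nabla_A\widetilde w-(u\cdot\nabla u)\circ\Phi+F_1-F\circ\Phi+\p_tW-\dv\D W,\\
R&=R_\xi w+e_d\,\chi(x_d)\int_0^{x_d}J\dv_AW\,dx_d,\qquad K=K_\xi w+(\T_1-A^{-1}\T A)e_d .
\end{aligned}
\end{equation}

\section{Main results}\label{s3}

\subsection{Function spaces and solutions}

On $\Omega$ or $\R^d$, let $X_T$ and $Y_T$ be the spaces of functions, continuous in time with values in $B^s$ and $B^{s+2}$ respectively, with the norms
\[
\|v\|_{X_T}=\|v\|_{L^\infty B^s}+\|\p_tv\|_{L^1B^s}+\|v\|_{L^1B^{s+2}},\qquad
\|\xi\|_{Y_T}=\|\xi\|_{L^\infty B^{s+2}}+\|\p_t\xi\|_{L^2B^{s+1}} .
\]
By interpolation, $X_T\subset L^2B^{s+1}$. We put $\|(v,q)\|_T=\|v\|_{X_T}+\|q\|_{L^1B^{s+1}}$.

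A field $u_0\in B^s(\Omega(0))$ is \emph{solenoidal} if its extension by zero is divergence free in $\{y_d<1+h_0\}$. The same term is used on $\Omega$. All initial velocities are assumed solenoidal.

A \emph{strong solution} on $[0,T]$ is a solution of \eqref{NS} such that $h\in C([0,T];\Bb^{\kappa+1})$ and $(u,\pi)$ is the restriction of an element of $X_T(\R^d)\times L^1B^{s+1}(\R^d)$.

For $\beta=0$ we also use a much weaker notion. A \emph{finite energy solution} is a measurable pair $(u,h)$, with $h(t,\cdot)>-1$ continuous and $u(t)\in H^1_{\rm loc}(\Omega(t))$, such that for almost every $t$
\begin{align}
&\int_{\Omega(t)}|u|^2+g\|h(t)\|_2^2+\int_0^t\!\!\int_{\Omega(t')}|\D u|^2\le\int_{\Omega(0)}|u_0|^2+g\|h_0\|_2^2,\label{w1}\\
&\int_{\Omega(t)}\psi(t)-\int_{\Omega(0)}\psi(0)=\int_0^t\!\!\int_{\Omega(t')}(\p_t\psi+u\cdot\nabla\psi),\label{w2}\\
&\int_{\Omega(t)}u\cdot\phi-\int_{\Omega(0)}u_0\cdot\phi=\int_0^t\!\!\int_{\Omega(t')}\big(u\otimes u:\nabla\phi-\tfrac12\D u:\D\phi-g\phi_d\big).\label{w3}
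\end{align}
Here $\psi(t,y)$ and $\phi(y)$ are arbitrary smooth functions compactly supported in $y_d>0$, with $\dv\phi=0$.

Finally, for a strong solution with small $h$ and $\beta$, define
\begin{equation}\label{Z}
\begin{aligned}
Z_T={}&\|h\|_{L^\infty\Bb^{\kappa+1}}+\|\p_th\|_{L^2\Bb^\kappa}+\|r\|_{L^1\Bb^\kappa}+\|\p_tr\|_{L^1\Bb^{\kappa-1}}\\
&+\|(\p_t-\gamma\Delta)\ell\|_{L^1L^p}+\|(w,\varpi)\|_T ,
\end{aligned}
\end{equation}
and measure the low frequencies of the data by
\[
\Lambda=\int_0^\infty\|\nabla e^{\gamma t\Delta}P_0h_0\|_\infty\,dt\ \sim\ \|P_0h_0\|_{\dot B^{-1}_{\infty,1}}\in[0,\infty].
\]

\subsection{Main theorems}

\begin{thm}[Local well-posedness]\label{local}
There is $T_0>0$ such that, if $\epsilon=\|u_0\|_{B^s}+\|h_0\|_{\Bb^{\kappa+1}}+\|\beta\|_{\Bb^{\kappa+1}}$ is small enough, then \eqref{NS} has a unique strong solution on $[0,T]$ for each $T\le T_0$. It satisfies $\|h\|_{L^\infty\Bb^{\kappa+1}}+\|(u,\pi)\circ\Phi\|_{T}\ls\epsilon$. The pair $(u\circ\Phi,h)\in C([0,T];B^s\times\Bb^{\kappa+1})$ depends continuously on its initial value.
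\end{thm}

\begin{thm}[Nonexistence]\label{non}
Let $\beta=0$, $\delta>0$, $m>1$ and $\sigma<d/2-1$. Each of the following conditions is met by some smooth, compactly supported data for which there is no finite energy solution on $[0,\delta]$:
\[
\text{\rm(a)}\ \ \|u_0\|_{B^{d/2-1}_{2,1}}+\|h_0\|_{B^{(d+1)/2}_{2,m}}\le\delta;\qquad\quad\text{\rm(b)}\ \ h_0=0,\ \ \|u_0\|_{H^\sigma}\le\delta .
\]
\end{thm}

\begin{thm}[Global well-posedness]\label{main}
There is $\epsilon_0=\epsilon_0(d,p,g)>0$ with the following property. Suppose that
\[
\epsilon:=\|u_0\|_{B^{d/p-1}_{p,1}(\Omega(0))}+\|h_0\|_{B^{1+(d-1)/p}_{p,1}}+(1+\Lambda)\|\beta\|_{B^{1+(d-1)/p}_{p,1}}\le\epsilon_0,
\]
where the last term is zero if $\beta=0$, even when $\Lambda=\infty$. Then \eqref{NS} has a unique global strong solution, which depends continuously on the data on bounded time intervals. Moreover:
\begin{enumerate}
\item[\rm(i)] $Z_\infty\ls\epsilon$. The quantity $\|u(t)\|_{B^s(\Omega(t))}+\|h(t)\|_{\Bb^{\kappa+1}}$ is bounded by $C\epsilon$ and tends to $0$ as $t\to\infty$.
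\item[\rm(ii)] $c\Lambda-C\epsilon\le\int_0^\infty\|\nabla u(t)\|_{L^\infty(\Omega(t))}dt\le C(\Lambda+\epsilon)$.
\item[\rm(iii)] Let $\beta=0$. For every integer $N\ge1$ there is $\epsilon_N>0$ such that, if $\epsilon\le\epsilon_N$, then the quantity
\[
\|h(t)\|_{\Bb^{\kappa+1+N}}+\sum_{|\alpha|\le N}\|\p_{x'}^\alpha(u\circ\Phi)(t)\|_{B^s}
\]
is bounded on $[0,\infty)$ whenever it is finite at $t=0$. It need not be small.
\end{enumerate}
\end{thm}

\begin{cor}[Sharp Sobolev threshold]\label{cor}
Let $d\in\{2,3\}$, $\beta=0$ and $\sigma\ge0$. All sufficiently small data in $H^\sigma\times H^{\sigma+3/2}$ give rise to a global finite energy solution if and only if $\sigma>d/2-1$.
\end{cor}

\begin{rmk}
Take $p=d$. Then the data of \cite{GT,W} satisfy the hypothesis of Theorem \ref{main}, and so do those of \cite{Gui}. Indeed, the latter have $u_0\in H^1$ and $h_0,\beta\in H^3$ small. Their $h_0$ is also small in $\dot H^{-\lambda}+L^m$ for some $m<2$, the second summand accounting for the horizontal reparametrization. This makes $\Lambda$ small.
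\end{rmk}

\begin{rmk}
By (ii), the bound $\nabla u\in L^1(\R_+;L^\infty)$, on which the global Lagrangian method relies, holds exactly when $\Lambda<\infty$. For $d=3$ this fails for some $h_0\in H^\infty$. For $d=2$ it fails whenever $h_0\in L^1$ has nonzero mean.
\end{rmk}

\begin{rmk}
We do not prove algebraic decay rates like those of \cite{GT,Gui,W}, and we leave open the case $\beta\ne0$, $\Lambda=\infty$. Theorem \ref{non} concerns surfaces that are graphs. Its mechanism is overturning, and it does not assert that a parametrized surface becomes singular.
\end{rmk}

\section{Preliminary estimates}\label{s4}

We use the following standard facts \cite{BCD,Tr}. First, $B^{s+1}\subset L^\infty$ and
\begin{equation}\label{prod}
\|ab\|_{B^\sigma}\ls\|a\|_{B^{s+1}}\|b\|_{B^\sigma}\qquad(-s-1<\sigma\le s+1).
\end{equation}
The spaces $B^{s+2}$, $\Bb^\kappa$ and $\Bb^{\kappa+1}$ are algebras, with the usual tame estimates. A bounded band-limited function multiplies every $B^\sigma$ and $\Bb^\sigma$. The trace maps $B^\sigma$ to $\Bb^{\sigma-1/p}$ for $\sigma>1/p$. The indicator of a half-space multiplies $B^\sigma_{m,1}$ for $-1+1/m<\sigma<1/m$. Functions on $\Omega$ are extended to $\R^d$, when needed, by a fixed higher order reflection, which commutes with horizontal translations.

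If $k(x')$ has spectrum in $|\zeta|\le2^{j+1}$, then Bernstein's inequality and interpolation between $L^p$ and a Sobolev space of high order give
\begin{equation}\label{atom}
\|x_d^i\chi(2^{j+3}x_d)k(x')\|_{B^\sigma}\ls2^{j(\sigma-i-1/p)}\|k\|_p\qquad(\sigma>0,\ i=0,2).
\end{equation}
In particular $\E,\E_b:\Bb^{\sigma-1/p}\to B^\sigma$ for $\sigma>0$.

\begin{lem}[Changes of variables]\label{comp}
Let $\Theta=\id+\theta$ with $\theta$ small in $B^{s+2}(\R^d)$. Then $f\mapsto f\circ\Theta$ is uniformly bounded on $B^s$, $B^{s+1}$ and $B^{s+2}$, and $\|\Theta^{-1}-\id\|_{B^{s+2}}\ls\|\theta\|_{B^{s+2}}$. Composition and inversion are continuous in all their arguments. The same holds on $\R^n$ for $\Bb^\kappa$ and $\Bb^{\kappa+1}$, with $\theta$ small in $\Bb^{\kappa+1}$. If $\theta$ is small in $Y_T$, then so is $\Theta^{-1}-\id$, and composition with $\Theta$ is bounded on $X_T$.
\end{lem}

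\begin{proof}
Bi-Lipschitz maps preserve Besov spaces of order $\sigma\in(0,1)$, by interpolation between $L^m$ and $W^{1,m}$. By duality, $f\mapsto(f\circ\Theta)\det\nabla\Theta$ is bounded on $B^\sigma$ for $-1<\sigma<0$, and \eqref{prod} removes the determinant if $\sigma\ge-\frac12$. Interpolation covers $\sigma=0$. This settles $\sigma=s$, and the chain rule gives $s+1$ and $s+2$.

The map $\theta^-=\Theta^{-1}-\id$ solves $\theta^-=-\theta\circ(\id+\theta^-)$. The Picard iterates converge uniformly and stay in a ball of radius $C\|\theta\|_{B^{s+2}}$ of $B^{s+2}$. By Fatou's lemma, so does their limit.

Continuity of composition in $B^s$ is clear for $f\in C_c^\infty$. It follows in general by density, and in $B^{s+1}$ and $B^{s+2}$ by the chain rule. For inversion, use
$\Theta_1^{-1}-\Theta^{-1}=(\Theta^{-1}\circ\Theta-\Theta^{-1}\circ\Theta_1)\circ\Theta_1^{-1}$.
The proof on $\R^n$ is the same. The last assertion follows by differentiating in $t$, since $L^2B^{s+1}\cdot L^2B^s\subset L^1B^s$.
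\end{proof}

We need three more spaces. The coefficients lie in $\mathcal A_T$, with norm $\|a\|_{L^\infty B^{s+1}}+\|\p_ta\|_{L^2B^s}$. It is an algebra by \eqref{prod}. The space $\mathcal R_T$ consists of the fields $R$ on $\R^d$ with $R|_{\Sigma_b}=0$ and finite norm
\[
\|R\|_{L^\infty B^s}+\|\p_tR\|_{L^1B^s}+\|(R,\dv R)\|_{L^1B^{s+1}} .
\]
The boundary data lie in the space $\K_T$ of sums $K=\sum_{j\ge0}K_j$ on $(0,T)\times\R^n$, where $K_j$ has spectrum in the \emph{ball} $|\zeta|\le2^{j+1}$. Its norm is the infimum, over all such representations, of $\sum_j\alpha_j$, with
\[
\alpha_j=2^{j\kappa}\|K_j\|_{L^1L^p}+2^{j(\kappa-2)}\big(\|K_j(0)\|_p+\|\p_tK_j\|_{L^1L^p}\big).
\]
Since $\kappa>0$, we have
\begin{equation}\label{Kemb}
\|K\|_{L^1\Bb^\kappa}\ls\|K\|_{\K_T}\ls\|K\|_{L^1\Bb^\kappa}+\|K(0)\|_{\Bb^{\kappa-2}}+\|\p_tK\|_{L^1\Bb^{\kappa-2}} .
\end{equation}

\begin{lem}\label{module}
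For $v\in X_T$, $a\in\mathcal A_T$, $K\in\K_T$ and band-limited $\omega(t,x')$,
\begin{gather*}
\|\nabla v|_\Sigma\|_{\K_T}\ls\|v\|_{X_T},\qquad\|a|_\Sigma K\|_{\K_T}\ls\|a\|_{\mathcal A_T}\|K\|_{\K_T},\\
\|a|_\Sigma\,\omega\|_{\K_T}\ls\|a\|_{\mathcal A_T}\big(\|\omega(0)\|_\infty+\|(\omega,\p_t\omega)\|_{L^1L^\infty}\big).
\end{gather*}
\end{lem}

\begin{proof}
On $\R^d$, Bernstein's inequality gives $\|(P_jf)|_\Sigma\|_p\ls2^{j/p}\|P_jf\|_p$. The first estimate follows by taking $K_j=(P_j\nabla v)|_\Sigma$.

For the second, interpolation in time and Bernstein's inequality on $\R^n$ give $2^{j(\kappa-1)}\|K_j\|_{L^2L^p}\le\alpha_j$ and
\begin{equation}\label{Kinf}
\|K_j\|_{L^1L^\infty}+2^{-j}\|K_j\|_{L^2L^\infty}+4^{-j}\big(\|K_j(0)\|_\infty+\|\p_tK_j\|_{L^1L^\infty}\big)\ls\alpha_j .
\end{equation}
Write $aK_j=(S_ja)K_j+\sum_{i>j}(P_ia)K_j$ on $\Sigma$. We count the first term at level $j+1$. It contributes at most $C\|a\|_{\mathcal A_T}\alpha_j$, because $\|S_ja\|_\infty\ls\|a\|_{B^{s+1}}$ and $\|S_j\p_ta\|_\infty\ls2^j\|\p_ta\|_{B^s}$. We count $(P_ia)K_j$ at level $i+1$. These terms contribute the same amount, by \eqref{Kinf}, the inequality $2^{-i}\le2^{-j}$, and
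\[
\sum_i2^{i\kappa}\|(P_ia)|_\Sigma\|_p\ls\|a\|_{B^{s+1}},\qquad\sum_i2^{i(\kappa-1)}\|(P_i\p_ta)|_\Sigma\|_p\ls\|\p_ta\|_{B^s}.
\]
This last argument uses only \eqref{Kinf}, so it also proves the third estimate.
\end{proof}

\begin{lem}\label{nl}
If $\|\xi\|_{Y_T}$ is small and $v|_{\Sigma_b}=0$, then
\[
\|f_\xi(v,q)\|_{L^1B^s}+\|R_\xi v\|_{\mathcal R_T}+\|K_\xi v\|_{\K_T}\ls\|\xi\|_{Y_T}\|(v,q)\|_T .
\]
The three maps are linear in $(v,q)$ and are convergent power series in $\xi$. The boundary condition on $v$ is needed only for $R_\xi v$.
\end{lem}

\begin{proof}
The entries of $A-I$, $A^{-1}-I$ and $JA-I$ are power series in $\nabla\xi\in\mathcal A_T$ without constant term. The bound for $f_\xi$ follows from \eqref{prod}, and that for $K_\xi$ from Lemma \ref{module}. We define $R_\xi v$ on $\R^d$ using the extensions of $\xi$ and $v$. The Piola identity gives $\dv R_\xi v=(\delta_{ij}-JA_{ij})\p_jv_i$, and \eqref{prod} applies again.
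\end{proof}

\section{Stokes estimates}\label{s5}

Let $\PP$ be the projection onto solenoidal fields on $\Omega$, along the gradients $\nabla\varphi$ with $\varphi|_\Sigma=0$. To construct it, reflect $f'$ evenly across $\Sigma_b$ and oddly across $\Sigma$, reflect $f_d$ in the opposite way, and apply the Leray projection on $\R^n\times\R/4\mathbb Z$. All vertical frequencies that occur have modulus at least $\pi/2$. Hence, for $1<m<\infty$ and $-1+1/m<\sigma<1/m$, the operator $\PP$ is bounded on $L^m$ and on $B^\sigma_{m,1}$, and the potential $\varphi$ gains one derivative. Also $\PP f=f$ for solenoidal $f\in B^s$, because smooth functions vanishing near $\Sigma$ are dense among the elements of $B^{1-s}_{p',1}$ with zero trace on $\Sigma$.

The Stokes operator $\A$ is defined on the solenoidal $v\in W^{2,m}(\Omega)$ with $v|_{\Sigma_b}=0$ and $(\D v\,e_d)'|_\Sigma=0$, by
\begin{equation}\label{A}
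\A v=\PP(-\Delta v+2\nabla\p_dv_d)=-\Delta v+\nabla q,\qquad q|_\Sigma=2\p_dv_d|_\Sigma .
\end{equation}
Thus $\St(v,q)e_d=0$ on $\Sigma$. We quote the following result.

\begin{lem}[\cite{Ab2}; see also \cite{Sa}]\label{abels}
For $1<m<\infty$, the operator $-\A$ generates an exponentially decaying analytic semigroup on $\PP L^m(\Omega)$, and $\|v\|_{W^{2,m}}\ls\|\A v\|_m$.
\end{lem}

Set $\Sg(t)=e^{-t\A}\PP$. By Green's formula, the adjoint of $\Sg(t)$ on $L^m$ is $\Sg(t)$ on $L^{m'}$.

\begin{lem}\label{semi}
For $f\in B^s(\Omega)$, the field $v=\Sg(\cdot)f$ and its pressure satisfy $\|(v,q)\|_\infty\ls\|f\|_{B^s}$, where the norm on the left is $\|\cdot\|_T$ with $T=\infty$.
\end{lem}

\begin{proof}
First, $\|v\|_{W^{3,m}}\ls\|\A v\|_{W^{1,m}}$. Indeed, horizontal difference quotients bound $\nabla'v$ in $W^{2,m}$ and $\nabla'q$ in $W^{1,m}$, and
\[
\p_d^3v_d=-\p_d^2\dv'v',\qquad\p_d^3v'=\p_d\big(\nabla'q-\Delta'v'-(\A v)'\big).
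\]
With Lemma \ref{abels}, this gives $\|\Sg(t)\varphi\|_{W^{k,m}}\ls t^{-k/2}\|\varphi\|_m$ for $0\le k\le3$.

Let $-1+1/p<\sigma<1/p$. By \eqref{A} and interpolation,
\[
\|\A\Sg(t)\varphi\|_{B^{-\sigma}_{p',1}}\ls\|\Sg(t)\varphi\|_{B^{2-\sigma}_{p',1}}\ls t^{-1+\sigma/2}\|\varphi\|_{p'} .
\]
By duality, $\|\A\Sg(t)f\|_p\ls t^{-1+\sigma/2}\|f\|_{B^\sigma}$ for smooth $f$. The semigroup property then gives $\|\A\Sg(t)f\|_{W^{1,p}}\ls t^{(\sigma-3)/2}\|f\|_{B^\sigma}$. Using this directly for $k=3$, and after integration over $(t,\infty)$ for $k=1$, we get $\|\Sg(t)f\|_{W^{k,p}}\ls t^{(\sigma-k)/2}\|f\|_{B^\sigma}$. Since $1<s+2<3$,
\[
\|\Sg(t)f\|_{B^{s+2}}\ls t^{-1+(\sigma-s)/2}\|f\|_{B^\sigma}.
\]
Apply this to $P_jf$ with $\sigma=s\pm2\delta$, for a small $\delta>0$:
\[
\int_0^\infty\|\Sg(t)P_jf\|_{B^{s+2}}dt\ls2^{js}\|P_jf\|_p\int_0^\infty\min_\pm(4^jt)^{\pm\delta}\,\frac{dt}t\ls2^{js}\|P_jf\|_p .
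\]
Sum over $j$. Finally, $\p_tv$ and $q$ are controlled by \eqref{A}.
\end{proof}

The next lemma is a variant of Bogovski\u\i's construction \cite{Bo}.

\begin{lem}\label{bog}
There is a bounded linear map $\mathcal B:B^s(\R^d)\to B^s(\Omega)$ such that $R-\mathcal BR$ is solenoidal on $\Omega$. If $R,\dv R\in B^{s+1}$ and $R|_{\Sigma_b}=0$, then $\mathcal BR|_{\Sigma_b}=0$ and $\|\mathcal BR\|_{B^{s+2}}\ls\|\dv R\|_{B^{s+1}}$.
\end{lem}

\begin{proof}
Let $G=\dv R$ and
\[
\Psi=\sum_j\tfrac12x_d^2\,\chi(2^{j+3}x_d)(P_jG)(x',0),\qquad R_1=\p_d\Psi\,e_d .
\]
By \eqref{atom}, $\|R_1\|_{B^\sigma}\ls\|G\|_{B^{\sigma-1}}$ for $\sigma=s,s+2$. If $G\in B^{s+1}$, then $R_1=0$ and $\dv R_1=G$ on $\Sigma_b$.

Let $\omega$ be smooth on the unit sphere, with integral one and compact support in $\{x_d>0\}$. Put $\mathsf k(x)=\chi(x_d)\,x|x|^{-d}\omega(x/|x|)$. This kernel has compact support in $\{x_d\ge0\}$, and $\dv\mathsf k$ equals the Dirac mass in $\{x_d<1\}$. Its Fourier transform is a symbol of order $-1$. With $1_+=1_{\{x_d>0\}}$, define
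\[
\mathcal BR=R_1+\mathsf k*\dv\big(1_+(R-R_1)\big).
\]
The convolution is supported in $\{x_d\ge0\}$, and the first assertion follows. Under the additional hypotheses, both $R-R_1$ and its divergence vanish on $\Sigma_b$. Hence $\dv(1_+(R-R_1))=1_+(G-\dv R_1)\in B^{s+1}(\R^d)$. The convolution then lies in $B^{s+2}(\R^d)$, and so has zero trace on $\Sigma_b$.
\end{proof}

\begin{prop}\label{stokes}
Let $0<T\le\infty$, $f\in L^1B^s$, $R\in\mathcal R_T$, $K\in\K_T$ and $k\in L^1\Bb^\kappa$. Let $v_0\in B^s$, with $v_0-R(0)$ solenoidal. Then the problem
\[
\p_tv-\dv\St(v,q)=f,\quad\dv v=\dv R,\quad\St(v,q)e_d|_\Sigma=K+ke_d,\quad v|_{\Sigma_b}=0,\quad v(0)=v_0
\]
has a unique solution in $X_T\times L^1B^{s+1}$, and
\[
\|(v,q)\|_T\ls\|v_0\|_{B^s}+\|f\|_{L^1B^s}+\|R\|_{\mathcal R_T}+\|K\|_{\K_T}+\|k\|_{L^1\Bb^\kappa}.
\]
\end{prop}

\begin{proof}
Subtracting $\mathcal BR\in X_T$ reduces the problem to $R=0$. The new boundary term lies in $\K_T$ by Lemma \ref{module}. Next, write $K=\sum K_j$ and put
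\[
\Psi=\sum_j\tfrac12(x_d-1)^2\chi\big(2^{j+3}(x_d-1)\big)K_j' .
\]
By \eqref{atom}, $\Psi\in L^1B^{s+3}$, $\Psi(0)\in B^{s+1}$ and $\p_t\Psi\in L^1B^{s+1}$. So the solenoidal field $(\p_d\Psi,-\dv'\Psi)$ lies in $X_T$. It vanishes near $\Sigma_b$, and its stress on $\Sigma$ is $(K',0)$. Subtract it from $v$, and add $\E(K_d+k)\in L^1B^{s+1}$ to $q$. The boundary conditions are now homogeneous, and Lemma \ref{semi} with Duhamel's formula gives the solution.

For uniqueness, test a solution with zero data against $\Sg(t_0-t)\varphi$, $\varphi\in C_c^\infty(\Omega)$. This gives $\langle v(t),\Sg(t_0-t)\varphi\rangle=0$ for $t<t_0$. Letting $t_0\downarrow t$ yields $v=0$, and then $q=0$.
\end{proof}

\section{Estimates of the free surface}\label{s6}

For $h\in L^1\Bb^\kappa$, let $(v[h],q[h])$ be the solution in Proposition \ref{stokes} whose only nonzero datum is $k=-gh$. Define
\[
\M h=-v_d[h]|_\Sigma\in L^1\Bb^{\kappa+1}.
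\]
The operator $\M$ is causal and commutes with horizontal translations. The linearized equation for the surface is $\p_th+\M h=G$. In this section $T<\infty$.

\subsection{Bounded frequencies}

On band-limited functions, $\nabla^ke^{\gamma t\Delta}$ maps $L^p$ to $L^m$, $m\ge p$, with norm at most $C(1+t)^{-\frac k2-\frac n2(\frac1p-\frac1m)}$. Put $H=\|\ell(0)\|_p+\|(\p_t-\gamma\Delta)\ell\|_{L^1L^p}$. Duhamel's formula gives
\begin{equation}\label{heat}
\begin{aligned}
\|\ell\|_{L^\infty L^p}+\|(\nabla^2\ell,\p_t\ell)\|_{L^1L^\infty}&+\|(\nabla^3\ell,\p_t\nabla\ell)\|_{L^1L^p}\\
&+\|\nabla\ell\|_{L^2(L^{2p}\cap L^\infty)}+\|\nabla^2\ell\|_{L^2L^p}\ls H,
\end{aligned}
\end{equation}
and H\"older's inequality then gives
\begin{equation}\label{heat2}
\|(\nabla^2(\ell^2),\p_t(\ell^2))\|_{L^1L^p}+\|\nabla(\ell^2)\|_{L^2L^p}\ls H^2 .
\end{equation}

Let $w_1=v[h]-U_1$ and $\varpi_1=q[h]-\Pi$, where $U_1$ and $\Pi$ are evaluated at $z=x_d$. This pair solves the Stokes problem with force $-F_1$, boundary stress $-\T_1e_d$ and initial value $-U_1(0)$. By \eqref{res}, \eqref{Kemb} and Proposition \ref{stokes},
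\begin{gather}
\|(w_1,\varpi_1)\|_T\ls\|\nabla\ell(0)\|_p+\|(\nabla^3\ell,\p_t\nabla\ell)\|_{L^1L^p}+\|r\|_{L^1\Bb^\kappa},\label{w1est}\\
-\M h=\gamma\Delta\ell+w_{1,d}|_\Sigma .\label{Mlow}
\end{gather}

\begin{lem}\label{low}
If $h\in W^{1,1}(0,T;L^p)$ has spectrum in $|\zeta|\le\varrho_1$ and $\p_th+\M h=G$, then
\[
\|(\p_t-\gamma\Delta)h\|_{L^1L^p}\le C(\varrho_1)\big(\|h(0)\|_p+\|G\|_{L^1L^p}\big).
\]
\end{lem}

\begin{proof}
Suppose first that the spectrum lies in $|\zeta|\le2\delta$, with $\delta$ small. Then $h=\ell$. On such functions $\int_0^\infty\|\nabla^3e^{\gamma t\Delta}\|_{L^p\to L^p}dt\ls\delta$, so the right side of \eqref{w1est} is at most $C\delta H$. By \eqref{Mlow}, $(\p_t-\gamma\Delta)h=G+w_{1,d}|_\Sigma$, and the last term is absorbed. Fix $\delta$.

It remains to treat $\delta\le|\zeta|\le\varrho_1$. Take the Fourier transform in $x'$ and the Laplace transform in $t$, and put $\varrho=|\zeta|$. Then $v[h]$ becomes $-\widehat h\,(i\zeta\varrho^{-2}\psi',\psi)$, where primes now denote derivatives in $x_d$. The function $\psi$ lies in $\mathcal V=\{\psi\in H^2(0,1):\psi(0)=\psi'(0)=0\}$ and satisfies
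\[
\lambda\,\mathsf a(\psi,\varphi)+\mathsf b(\psi,\varphi)=g\bar\varphi(1)\qquad\text{for all }\varphi\in\mathcal V,
\]
with
\[
\mathsf a=\int_0^1\psi\bar\varphi+\varrho^{-2}\psi'\bar\varphi',\qquad
\mathsf b=\int_0^14\psi'\bar\varphi'+\varrho^{-2}(\psi''+\varrho^2\psi)(\bar\varphi''+\varrho^2\bar\varphi).
\]
The symbol of $\M$ is $m(\lambda,\varrho)=\psi(1)$. For $\operatorname{Re}\lambda\ge0$ and $\varrho\in[\delta/2,2\varrho_1]$,
\[
|\lambda\mathsf a(\psi,\psi)+\mathsf b(\psi,\psi)|\gtrsim|\lambda|\|\psi\|_{H^1}^2+\|\psi\|_{H^2}^2 .
\]
This bound persists for $\operatorname{Re}\lambda>-c$ and for $\varrho$ in a complex neighbourhood of that interval. By the Lax--Milgram lemma, $m$ is holomorphic and bounded there.

Taking $\varphi=\psi$ gives $g\operatorname{Re}m=\operatorname{Re}\lambda\ \mathsf a(\psi,\psi)+\mathsf b(\psi,\psi)>0$ for real $\varrho$ and $\operatorname{Re}\lambda\ge0$. So $\lambda+m\ne0$ on that set. After shrinking the neighbourhood, compactness gives $|\lambda+m|\gtrsim1+|\lambda|$. Hence $(\lambda+m)^{-1}-(\lambda+1)^{-1}=O((1+|\lambda|)^{-2})$. Shifting the contour and using Cauchy's estimates, we find that the inverse Laplace transform $E(t,\varrho)$ of $(\lambda+m)^{-1}$ is $O(e^{-c't})$, together with all its derivatives in $\varrho$. Therefore $E(t,|D|)$, cut off to the annulus, has a kernel with $L^1$ norm $O(e^{-c't})$.

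Now $h=E(t,|D|)h(0)+\int_0^tE(t-t',|D|)G\,dt'$. This holds for Schwartz functions $h$ by the computation above, and in general by density. Thus $\|h\|_{L^1L^p}\ls\|h(0)\|_p+\|G\|_{L^1L^p}$. Since $\|\M h\|_{L^1L^p}\ls\|h\|_{L^1L^p}$ on the annulus, the lemma follows.
\end{proof}

\subsection{High frequencies}

\begin{lem}\label{high}
If $r$ has spectrum in $|\zeta|\ge1$, then $\M r=\frac g2|D|^{-1}r+\M_1r$, where
\[
\|\M_1r\|_{L^1\Bb^{\kappa+1}}\ls\|r(0)\|_{\Bb^{\kappa-2}}+\|(r,\p_tr)\|_{L^1\Bb^{\kappa-2}} .
\]
\end{lem}

\begin{proof}
With $\tau=x_d-1\le0$, put
\[
\Psi=-\tfrac g2\chi(4\tau)(1-\tau|D|)e^{\tau|D|}|D|^{-3}\nabla r,\qquad v^0=(\p_d\Psi,-\dv'\Psi),\qquad q^0=g\chi(4\tau)e^{\tau|D|}r .
\]
For $\tau>-\frac14$ this is the stationary Stokes flow in a half-space with boundary stress $-gre_d$. Also $v^0_d|_\Sigma=-\frac g2|D|^{-1}r$, and $v^0$ is solenoidal and vanishes near $\Sigma_b$.

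We have $\|e^{\tau|D|}P_jr\|_p\ls e^{-c2^j|\tau|}\|P_jr\|_p$. As in \eqref{atom}, it follows that $\|\Psi\|_{B^\sigma}\ls\|r\|_{\Bb^{\sigma-2-1/p}}$ for $\sigma>0$. In particular $\|v^0\|_{B^s}\ls\|r\|_{\Bb^{\kappa-2}}$. The error $\dv\St(v^0,q^0)$ is supported in $\tau\le-\frac14$, where $e^{\tau|D|}$ is smoothing, so its $B^s$ norm has the same bound. Now apply Proposition \ref{stokes} to $v[r]-v^0$. It has initial value $-v^0(0)$, force $\dv\St(v^0,q^0)-\p_tv^0$, and zero boundary stress.
\end{proof}

\begin{lem}\label{transport}
Let $\omega_j>0$ satisfy $2\le\omega_{j+1}/\omega_j\le C$, and put $\|f\|_\omega=\sum_j\omega_j\|P_jf\|_p$. Let $V=V_1+V_2$, where $V_1$ is bounded with spectrum in $|\zeta|\le8$, and $\|\nabla V\|_{L^1L^\infty}\le1$. Suppose that $P_j(\p_th+V\cdot\nabla h+\frac g2|D|^{-1}h-G)=0$ for $j\ge7$. Then
\begin{multline*}
\sum_{j\ge7}\omega_j\big(\|P_jh\|_{L^\infty L^p}+2^{-j}\|P_jh\|_{L^1L^p}\big)\\
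\ls\|h(0)\|_\omega+\int_0^T\big(\|G\|_\omega+\|\nabla V\|_\infty\|h\|_\omega+\|\nabla h\|_\infty\|V_2\|_\omega\big)dt .
\end{multline*}
\end{lem}

\begin{proof}
The block $h_j=P_jh$ solves $\p_th_j+V\cdot\nabla h_j+\frac g2|D|^{-1}h_j=G_j$, with $G_j=P_jG+[V\cdot\nabla,P_j]h$. Split $V=S_{j-4}V+(1-S_{j-4})V_2$. The usual kernel estimate for the first part and H\"older's inequality for the second give
\[
\|[V\cdot\nabla,P_j]h\|_p\ls\|\nabla V\|_\infty\sum_{|i-j|\le2}\|h_i\|_p+\|\nabla h\|_\infty\sum_{i\ge j-3}\|P_iV_2\|_p .
\]
Let $Q_\tau=(P_{j-1}+P_j+P_{j+1})e^{-\frac g2\tau|D|^{-1}}$. Its kernel $k_\tau$ satisfies $\|(1+2^j|x'|)k_\tau\|_1\ls e^{-c\tau2^{-j}}$. Hence
\[
\|[V\cdot\nabla,Q_\tau]h_j\|_p\ls e^{-c\tau2^{-j}}\|\nabla V\|_\infty\|h_j\|_p .
\]
For fixed $t$, the function $\varphi(t')=Q_{t-t'}h_j(t')$ solves $(\p_{t'}+V\cdot\nabla)\varphi=Q_{t-t'}G_j+[V\cdot\nabla,Q_{t-t'}]h_j$. The $L^p$ estimate for this transport equation yields
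\[
\|h_j(t)\|_p\ls e^{-ct2^{-j}}\|h_j(0)\|_p+\int_0^te^{-c(t-t')2^{-j}}\big(\|G_j\|_p+\|\nabla V\|_\infty\|h_j\|_p\big)dt' .
\]
Take the $L^\infty$ and $L^1$ norms in $t$, multiply by $\omega_j$, and sum.
\end{proof}

\section{Total estimates}\label{s7}

Let $\epsilon$ be as in Theorem \ref{main}. Put $b=\|\beta\|_{\Bb^{\kappa+1}}$, $L=\|\nabla\ell\|_{L^1L^\infty}$, and let $\Lambda_T$ be the integral defining $\Lambda$, taken over $(0,T)$.

\begin{prop}\label{apriori}
Consider a strong solution on $[0,T]$, $T<\infty$, for which $\epsilon$ and $Z=Z_T$ are small enough. Then
\begin{gather}
|L-\Lambda_T|\ls Z+(Z+b)L,\label{L}\\
Z+\sum_j2^{j(\kappa+1)}\|P_jh\|_{L^\infty L^p}\ls\mathfrak n:=\epsilon+Z^2 .\label{Zest}
\end{gather}
\end{prop}

\begin{proof}
Note that \eqref{heat} and \eqref{heat2} hold with $H\ls Z$, and that $\|\xi\|_{Y_T}\ls Z+b$ for $\xi=\Phi-\id$.

\emph{Step 1: the bottom.} The field $W$ is a polynomial in $\E_b\beta$ without constant term. Its coefficients are derivatives, of order at least one, of $\ell$ and $\ell^2$. Hence
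\begin{equation}\label{West}
\|W\|_{L^\infty B^{s+2}}+\|(W,\p_tW)\|_{L^1B^{s+2}}\ls b(L+Z).
\end{equation}
Conservation of mass reads $(\p_t-\gamma\Delta)h=-\dv Q$, with $Q=\int_\beta^{1+h}u'\,dz+\gamma\nabla h$. By \eqref{shear},
\[
\Big|\int_\beta^{1+h}U'dz+\gamma\nabla\ell\Big|\ls(|h|+|\ell|+|\beta|)|\nabla\ell| .
\]
So $\|P_0Q\|_{L^1L^p}\ls\|\widetilde w\|_{L^1L^p}+\|r\|_{L^1L^p}+(Z+b)L\ls Z+(Z+b)L$. The norm of $\nabla^2e^{\gamma t\Delta}:L^p\to L^\infty$ on band-limited functions is integrable in $t$, so Duhamel's formula gives \eqref{L}. In particular $L\ls\Lambda+Z$, and the right side of \eqref{West} is $O(\epsilon)$.

\emph{Step 2: the velocity.} We claim that the terms in \eqref{fRK} satisfy
\begin{equation}\label{nlest}
\|f\|_{L^1B^s}+\|R\|_{\mathcal R_T}+\|K\|_{\K_T}\ls\mathfrak n .
\end{equation}
Lemma \ref{nl} handles $f_\xi$, $R_\xi$ and $K_\xi$. Step 1 handles the terms with $W$; for the integral in $R$, note that $JA$ is independent of $t$ on the support of $W$. Next, $\p_t\xi\cdot\nabla_A\widetilde w$ lies in $L^2B^{s+1}\cdot L^2B^s$.

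The fields $U$ and $F$ are polynomials in $z$ with band-limited coefficients, and composing with $\Phi$ replaces $z$ by $x_d+\xi_d$. By \eqref{heat} and \eqref{heat2}, the coefficients of $U$ are $O(Z)$ in $L^2(L^{2p}\cap L^\infty)$. This bounds
\[
(u\cdot\nabla u)\circ\Phi=(U\cdot\nabla U)\circ\Phi+(U\circ\Phi+\widetilde w)\cdot\nabla_A\widetilde w+\widetilde w\cdot(\nabla U)\circ\Phi .
\]
The coefficients of $F_1$ are $O(Z)$, and those of $(\p_t-\Delta)U_2$ are $O(Z^2)$, in $L^1L^p$. This bounds $F_1-F\circ\Phi$.

It remains to treat $(\T_1-A^{-1}\T A)e_d$. Here $\nabla\ell$ appears, without a further derivative, only through $\p_zU'$. By \eqref{shear} it is then multiplied by $r$. So this vector is a sum of terms
\[
a\,r,\qquad a\,\p^\alpha\ell,\qquad(c+a)\,\p^\alpha(\ell^2),\qquad|\alpha|\in\{2,3\},
\]
where $c$ is a constant and $a$ is the trace of a function with $\|a\|_{\mathcal A_T}\ls Z+b$. By \eqref{Kemb} and \eqref{heat2}, $\|r\|_{\K_T}\ls Z$ and $\|\p^\alpha(\ell^2)\|_{\K_T}\ls Z^2$. By \eqref{heat}, $\omega=\p^\alpha\ell$ is admissible in Lemma \ref{module}. That lemma completes the proof of \eqref{nlest}.

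By \eqref{weq}, the pair $(w_2,\varpi_2)=(w-w_1,\varpi-\varpi_1)$ solves the Stokes problem with data $f,R,K$. Its initial value $w(0)+U_1(0)$ is $O(\epsilon)$ in $B^s$. Proposition \ref{stokes} gives
\begin{equation}\label{w2est}
\|(w_2,\varpi_2)\|_T\ls\mathfrak n .
\end{equation}

\emph{Step 3: the surface equation.} Let $V=u'|_{\Gamma}$ and $G_0=U_d|_{z=1+h}-\gamma\Delta\ell$. By \eqref{Mlow}, the kinematic condition takes the two forms
\begin{align}
\p_th+V\cdot\nabla h&=\gamma\Delta\ell+w_d|_\Sigma+G_0,\label{h1}\\
\p_th+V\cdot\nabla h+\M h&=w_{2,d}|_\Sigma+G_0 .\label{h2}
\end{align}
The function $G_0$ is a combination of $h^i\Delta\ell$, $i\ge1$, and $h^i\Delta(\ell^2)$, $i\ge0$. By \eqref{shear}, $V=V_1+V_2$ with
\[
V_1=-\tfrac g2(1+\ell)^2\nabla\ell,\qquad V_2=w'|_\Sigma+\tfrac g2r^2\nabla\ell .
\]
From \eqref{heat}, \eqref{heat2} and $\|r^2\|_{\Bb^{\kappa+1}}\ls\|r\|_{\Bb^\kappa}\|r\|_{\Bb^{\kappa+1}}$ we obtain
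\begin{equation}\label{Vest}
\begin{gathered}
\|\nabla V\|_{L^1L^\infty}+\|V_2\|_{L^1\Bb^{\kappa+1}\cap L^2\Bb^\kappa}\ls Z,\\
\|G_0\|_{L^1\Bb^{\kappa+1}\cap L^2\Bb^\kappa}+\|V\cdot\nabla h\|_{L^1\Bb^{\kappa-1}\cap L^2\Bb^\kappa}\ls Z^2 .
\end{gathered}
\end{equation}
For the last $L^1$ bound, split $V\cdot\nabla h=V_2\cdot\nabla h+V_1\cdot\nabla r+V_1\cdot\nabla\ell$. Then use $\nabla h\in L^\infty\Bb^\kappa$, $\nabla r\in L^1\Bb^{\kappa-1}$ and $\nabla\ell\in L^2L^{2p}$, in this order.

\emph{Step 4: bounded frequencies.} Apply $S_{j_1}$ to \eqref{h2}, treat $V\cdot\nabla h$ as a source, and use Lemma \ref{low}. This gives $\|(\p_t-\gamma\Delta)S_{j_1}h\|_{L^1L^p}\le C(j_1)\mathfrak n$ for every $j_1\ge0$. For $j_1=0$ it says that $H\ls\mathfrak n$. The heat semigroup decays exponentially on $1\le|\zeta|\le2^{j_1+1}$, so
\begin{equation}\label{mid}
\|S_{j_1}h\|_{L^\infty L^p}+\|(S_{j_1}r,\p_tS_{j_1}r)\|_{L^1L^p}\le C(j_1)\mathfrak n .
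\end{equation}
Since $Z$ controls $r$ and $\p_tr$ in $L^1\Bb^{\kappa-1}$, it follows that
\[
I:=\|(r,\p_tr)\|_{L^1\Bb^{\kappa-2}}\le C(j_1)\mathfrak n+C2^{-j_1}Z .
\]

\emph{Step 5: high frequencies.} For $j\ge7$ we have $P_j\M h=P_j\M r$. By \eqref{h2} and Lemma \ref{high}, Lemma \ref{transport} applies with $G=w_{2,d}|_\Sigma+G_0-\M_1r$. Take $\omega_j=2^{j(\kappa+1)}$, and use \eqref{mid} for the blocks $j<7$. With \eqref{w2est} and \eqref{Vest} we get
\[
\sum_j2^{j(\kappa+1)}\|P_jh\|_{L^\infty L^p}+\|r\|_{L^1\Bb^\kappa}\ls\mathfrak n+I .
\]
Then \eqref{w1est}, \eqref{heat} and \eqref{w2est} give $\|(w,\varpi)\|_T\ls\mathfrak n+I$. Finally, \eqref{h1} and the identity $(1-P_0)\Delta\ell=P_0\Delta r$ give the same bound for $\|\p_th\|_{L^2\Bb^\kappa}$ and $\|\p_tr\|_{L^1\Bb^{\kappa-1}}$. The left side of \eqref{Zest} is thus at most $C(j_1)\mathfrak n+C2^{-j_1}Z$, with $C$ independent of $j_1$. Choosing $j_1$ large proves \eqref{Zest}.
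\end{proof}

\section{Proofs of Theorems \ref{local} and \ref{main}}\label{s8}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{comp}, $\|v_0\|_{B^s}+\|\xi_0\|_{B^{s+2}}\ls\epsilon$. The field $v_0-R_{\xi_0}v_0$ is solenoidal; to see this, mollify the zero extension of $u_0$ and use \eqref{chain}. Consider the complete metric space
\[
\{(v,q):\ \|(v,q)\|_{T}\le\delta,\ v(0)=v_0,\ v|_{\Sigma_b}=0\}.
\]
For $\epsilon\ll\delta$ it is not empty, since it contains $e^{t(\Delta-1)}$ applied to the odd extension of $v_0$. For $(v,q)$ in this set, evaluate the right sides of \eqref{Lag} and solve by Proposition \ref{stokes}, with $k=-g\xi_d|_\Sigma$. By Lemma \ref{nl}, the image has norm at most $C(\epsilon+\delta^2+T_0\delta)$, and the map has Lipschitz constant at most $C(\delta+T_0)$. So for fixed small $\delta$ and $T_0$ there is a unique fixed point. It has norm $O(\epsilon)$ and is a Lipschitz function of $(v_0,\xi_0)$.

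Put $(u,\pi)=(v,q)\circ(\id+\xi)^{-1}$ and $h=\xi_d|_\Sigma\circ(\id+\xi'|_\Sigma)^{-1}$. By Lemma \ref{comp} this is a strong solution. Since $\p_th=u\cdot\mathcal N\in L^2\Bb^\kappa$, we have $\Phi-\id\in Y_T$. The same lemma then gives the stated bound and the continuous dependence.

Conversely, take any strong solution with the same data, extended to $\R^d$. On a short time interval its velocity is small in $L^1B^{s+2}\cap L^2B^{s+1}$. The Picard iteration used in Lemma \ref{comp} shows that its flow, started from $\Phi(0)$, has a displacement that is small in $Y_T$. The kinematic and no-slip conditions imply that this flow maps $\Omega$ onto $\Omega(t)$. On a possibly shorter interval the Lagrangian unknowns lie in the ball above, so they equal the fixed point. The argument can be restarted at any time up to which the two solutions agree. Hence they agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
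The quantity $Z_T$ is continuous in $T$, and $\limsup_{T\to0}Z_T\ls\epsilon$. By \eqref{Zest} and continuity, $Z_T\le C\epsilon$ as long as the solution is continued by Theorem \ref{local}. Then $\|u(T)\|_{B^s}+\|h(T)\|_{\Bb^{\kappa+1}}\ls\epsilon$, so the solution extends by a further time $T_0$. It is therefore global, and $Z_\infty\ls\epsilon$. Uniqueness and continuous dependence follow by iterating Theorem \ref{local}.

Since $w,\p_tw\in L^1(\R_+;B^s)$, we have $w(t)\to0$ in $B^s$. In the same way $P_jr(t)\to0$ in $L^p$ for each $j$. The function $\ell$ solves a heat equation with source in $L^1(\R_+;L^p)$, so $\ell(t)\to0$ in $L^p$. The sum in \eqref{Zest} allows dominated convergence in $j$, and (i) follows.

For (ii), note that $\|\nabla(u-U)\|_{L^1L^\infty}\ls\epsilon$. Also $\|\nabla U\|_{L^\infty(\Omega(t))}\sim\|\nabla\ell\|_\infty$, by Bernstein's inequality and by \eqref{shear} at $z=\frac12$. Now use \eqref{L}.

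We prove (iii) by induction on $N$, using finite differences. Regard $Z_T$ as a norm of the triple $\mathsf z=(h,w,\varpi)$, and suppose that $Z_\infty(\p^\alpha_{x'}\mathsf z)<\infty$ for $|\alpha|\le N-1$. Below, $C_*$ denotes constants that depend on these norms and on the data, but not on $T$ or on $\rho\in(0,1]$. For a norm invariant under horizontal translations $\tau_y$, put
\[
[f]=\max_{|\alpha|=N-1}\ \sup_{|y|\le\rho}\rho^{-1}\|\p_{x'}^\alpha(\tau_yf-f)\| .
\]
Then $[\mathsf z]$, taken in the norm $Z_T$, is finite.

As $\beta=0$, each of $f$, $R$, $K$, $G_0$, $V\cdot\nabla h$ and $V_2-w'|_\Sigma$ is a convergent power series in $\mathsf z$ that starts at order two or higher. Steps 2 and 3 above show that its terms are bounded multilinear maps into the spaces in \eqref{nlest} and \eqref{Vest}. They commute with $\tau_y$. By Leibniz' rule, the bracket of each of these quantities is at most $C_N\epsilon[\mathsf z]+C_*$. All the remaining steps of Section \ref{s7}, except Lemma \ref{transport}, are linear and translation invariant. They apply to the differences without change.

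We apply Lemma \ref{transport} to $h$ itself, with $\omega_j=2^{j(\kappa+N)}\min(2^j,\rho^{-1})$. The finite difference description of Besov norms gives
\[
[f]_{\Bb^{\kappa+1}}\ls\|f\|_\omega\ls\|f\|_{\Bb^{\kappa+N}}+\sum_{|\alpha|=N-1}\rho^{-1-n}\int_{|y|\le\rho}\|\p^\alpha(\tau_yf-f)\|_{\Bb^{\kappa+1}}dy .
\]
Indeed, on the $j$-th block, $j\ge1$, the norm of $\tau_yP_jf-P_jf$ is at most $C\min(1,2^j\rho)\|P_jf\|_p$, and its average over $|y|\le\rho$ is at least a constant times this. The right side may be integrated in $t$. So the last two terms in Lemma \ref{transport} contribute at most $C_N\epsilon[\mathsf z]+C_*$. The conclusion of Step 5 becomes
\[
[\mathsf z]\le C(N,j_1)\big(C_*+\epsilon[\mathsf z]\big)+C_N2^{-j_1}[\mathsf z].
\]
Choose $j_1$ large and then $\epsilon_N$ small. This bounds $[\mathsf z]$ uniformly in $T$ and $\rho$. Letting $\rho\to0$, Fatou's lemma gives $Z_\infty(\p_{x'}^\alpha\mathsf z)<\infty$ for $|\alpha|=N$. Since $u\circ\Phi=w+U\circ\Phi$, this proves (iii).
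\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is Theorem \ref{non}(a) with $m=2$. If $\sigma>d/2-1$, then $H^\sigma\times H^{\sigma+3/2}$ embeds in $B^s\times\Bb^{\kappa+1}$ with $p=d$ and $s=0$, so Theorem \ref{main} applies. On bounded time intervals the solution has $\p_tu\in L^1L^d$, $u\in L^\infty L^d\cap L^1W^{2,d}$ and $\pi\in L^1W^{1,d}$. Integration by parts gives \eqref{w2} and \eqref{w3}.

To obtain \eqref{w1}, test the momentum equation with $\chi(y'/\rho)u$. By H\"older's inequality, the terms containing a derivative of the cutoff are bounded by
\[
C\rho^{-1+n(1-2/d)}\int_0^t\|u\|_d\big(\|u\|_\infty\|u\|_d+\|\St(u,\pi)\|_d\big)dt' .
\]
For $d=2,3$ this tends to zero as $\rho\to\infty$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{non}}

We send a thin oblique jet through the surface. A relative energy estimate shows that every finite energy solution follows the jet long enough to overturn.

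\emph{The jet.} Let $e=(e_1+e_d)/\sqrt2$, $e^\perp=(e_d-e_1)/\sqrt2$ and $Bx=(x\cdot e)e^\perp$, so that $B^2=0$. Write $x=\theta_1e+\theta_2e^\perp+x''$ in orthogonal coordinates. For $L\ge1$ set
\[
\Psi=\tfrac12\theta_1^2\,\chi(\theta_1,x'')\,\chi(\theta_2/L),\qquad\phi_L=\p_{\theta_1}\Psi\,e^\perp-\p_{\theta_2}\Psi\,e .
\]
This field is divergence free and equals $Bx$ in the unit ball. Its support has measure $O(L)$, and every term of $\phi_L\cdot\nabla\phi_L$ contains a derivative in $\theta_2$. Hence
\begin{equation}\label{jet}
\|\nabla\phi_L\|_\infty\ls1,\qquad\|\nabla\phi_L\|_2^2\ls L,\qquad\|\phi_L\cdot\nabla\phi_L\|_2^2\ls L^{-1}.
\end{equation}

Let $M\ge0$, and let $h_M\in C_c^\infty(\R^n)$ equal $Mx_1$ in the unit ball. Put $\tau=L^{-2}$, $a=4/(\tau(1+M))$ and $\phi=a\phi_L$. Consider the data
\[
u_0(y)=\mu^{-1}\phi\big((y-e_d)/\mu\big),\qquad h_0(y')=\mu h_M(y'/\mu).
\]
We claim that, for a large constant $L$ independent of $M$ and for all small enough $\mu$, there is no finite energy solution on $[0,\mu^2\tau]$.

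\emph{Relative energy.} Suppose there is one. Rescale it by $y=e_d+\mu x$ and $t\mapsto\mu^2t$, keeping the same letters. Then \eqref{w1}--\eqref{w3} hold on $[0,\tau]$, with data $(\phi,h_M)$, gravity $g\mu^3$ and $\Omega(t)=\{-1/\mu<x_d<h\}$.

Let $\mathsf e(t)=\int_{\Omega(t)}|u-\phi|^2$. Add \eqref{w1} to \eqref{w2} with $\psi=|\phi|^2$, and subtract twice \eqref{w3}. This gives
\[
\mathsf e(t)\le O(\mu^3)+\int_0^t\!\!\int_{\Omega(t')}\Big(\D u:\D\phi-|\D u|^2-2\big((u-\phi)\cdot\nabla\phi+\phi\cdot\nabla\phi\big)\cdot(u-\phi)\Big),
\]
where the constant in $O(\mu^3)$ depends on $\phi$ and $h_M$. Since $a\tau\le4$, \eqref{jet} and Young's inequality give
\[
\mathsf e(t)\le O(\mu^3)+C\tau a^2L+C\tau^2a^4L^{-1}+C\tau^{-1}\int_0^t\mathsf e\,dt' .
\]
By Gr\"onwall's lemma, $\mathsf e(t)\ls a^2/L$ for almost every $t\le\tau$, once $\mu$ is small.

\emph{Overturning.} Fix a radial function $\varphi\ge0$, supported in $|x|<\frac15$, with $\varphi(0)>0$. Let $c_0>0$ be its integral over a hyperplane through the origin. Choose $t\in(\frac34\tau,\tau)$ at which \eqref{w2} holds, so that $3<at(1+M)<4$. Take
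\[
\psi(t',x)=(\p_d\varphi)\big(x+a(t-t')Bx\big).
\]
This function is supported in the unit ball and satisfies $\p_{t'}\psi+\phi\cdot\nabla\psi=0$. So \eqref{w2} gives
\[
\int_{\Omega(t)}\p_d\varphi\le\int_{\Omega(0)}\psi(0)+C\tau aL^{-1/2}=\int_{\Omega(0)}\psi(0)+\frac{4C}{(1+M)\sqrt L}.
\]
In the unit ball, $\Omega(0)$ is the half-space with outer normal $e_d-Me_1$. The volume preserving map $I+atB$ sends it to the half-space with outer normal
\[
\nu=e_d-Me_1-\tfrac12at(1+M)(e_1+e_d).
\]
Here $\nu_d\le-\frac12$ and $|\nu|\ls1+M$. Therefore $\int_{\Omega(0)}\psi(0)=c_0\nu_d/|\nu|\le-c/(1+M)$. For $L$ large we conclude that $\int_{\Omega(t)}\p_d\varphi<0$. But $\Omega(t)$ lies below a graph, so
\[
\int_{\Omega(t)}\p_d\varphi=\int_{\R^n}\varphi(x',h(t,x'))\,dx'\ge0 .
\]
This contradiction proves the claim. Fix $L$ from now on.

\emph{Size of the data.} For (b), take $M=0$ and $h_M=0$. The field $\phi$ is then fixed, and $\|u_0\|_{H^\sigma}\to0$ as $\mu\to0$, because $\sigma<d/2-1$.

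For (a), scaling gives $\|u_0\|_{B^{d/2-1}_{2,1}}\ls a$ uniformly in $\mu\le1$. This is at most $\delta/2$ if $M$ is large. With $\eta(x')=x_1\chi(x')$, take
\[
h_M=\frac M{k_0}\sum_{k=0}^{k_0-1}2^k\eta(2^{-k}x').
\]
The dyadic norms of the summands in $\dot B^{(d+1)/2}_{2,1}$ are translates of a single $\ell^1$ sequence. By Young's inequality, $\|h_M\|_{\dot B^{(d+1)/2}_{2,m}}\ls Mk_0^{1/m-1}$, which is as small as we like for large $k_0$, since $m>1$. The function $h_0$ has a comparable homogeneous norm, and $\|h_0\|_2\to0$ as $\mu\to0$. So (a) holds for small $\mu$. In both cases we also take $\mu^2\tau\le\delta$. \qed

\begin{thebibliography}{99}\small
\bibitem{Ab1} H. Abels, The initial-value problem for the Navier--Stokes equations with a free surface in $L^q$-Sobolev spaces, Adv. Differential Equations 10 (2005), 45--64.
\bibitem{Ab2} H. Abels, Generalized Stokes resolvent equations in an infinite layer with mixed boundary conditions, Math. Nachr. 279 (2006), 351--367.
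\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Be1} J. T. Beale, The initial value problem for the Navier--Stokes equations with a free surface, Comm. Pure Appl. Math. 34 (1981), 359--392.
\bibitem{Be2} J. T. Beale, Large-time regularity of viscous surface waves, Arch. Rational Mech. Anal. 84 (1984), 307--352.
\bibitem{Bo} M. E. Bogovski\u\i, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, Dokl. Akad. Nauk SSSR 248 (1979), 1037--1040.
\bibitem{CS} D. Coutand, S. Shkoller, On the splash singularity for the free-surface of a Navier--Stokes fluid, arXiv:1505.01929.
\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha, P. Tolksdorf, Free boundary problems by Da Prato--Grisvard theory, arXiv:2011.07918.
\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, Comm. Pure Appl. Math. 65 (2012), 1458--1480.
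\bibitem{DG} G. Da Prato, P. Grisvard, Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles, J. Math. Pures Appl. 54 (1975), 305--387.
\bibitem{Gui} G. Gui, Lagrangian approach to global well-posedness of the viscous surface wave equations without surface tension, arXiv:1911.06506.
\bibitem{GL} G. Gui, Y. Li, Construction of low regularity strong solutions to the viscous surface wave equations, arXiv:2404.08448.
\bibitem{GT} Y. Guo, I. Tice, Decay of viscous surface waves without surface tension in horizontally infinite domains, Anal. PDE 6 (2013), 1429--1533.
\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011), 427--460.
\bibitem{OS} T. Ogawa, S. Shimizu, Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces, arXiv:2211.06952.
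\bibitem{RXZ} X. Ren, Z. Xiang, Z. Zhang, Low regularity well-posedness for the viscous surface wave equation, Sci. China Math. 62 (2019), 1887--1924.
\bibitem{Sa} H. Saito, Global solvability of the Navier--Stokes equations with a free surface in the maximal $L_p$-$L_q$ regularity class, J. Differential Equations 264 (2018), 1475--1520.
\bibitem{SW} Y. Shibata, K. Watanabe, Maximal $L_1$-regularity of the Navier--Stokes equations with free boundary conditions via a generalized semigroup theory, arXiv:2311.04444.
\bibitem{Sy} D. L. G. Sylvester, Large time existence of small viscous surface waves without surface tension, Comm. Partial Differential Equations 15 (1990), 823--903.
\bibitem{TT} A. Tani, N. Tanaka, Large-time existence of surface waves in incompressible viscous fluids with or without surface tension, Arch. Rational Mech. Anal. 130 (1995), 303--314.
\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
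\bibitem{W} Y. Wang, Anisotropic decay and global well-posedness of viscous surface waves without surface tension, Adv. Math. 374 (2020), 107330; arXiv:1911.03812.
\end{thebibliography}

\end{document}
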